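# Exact similarity laws and bounded dissipation in wall bounded turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The refined similarity hypothesis of order two, proposed for the wall region by Benzi, Amati, Casciola, Toschi and Piva, is derived in a corrected form from the Navier–Stokes equations, for moments of all orders and with error bounds. The local wall stress and dissipation are given by a mixed second order increment. The original hypothesis follows as an inequality with an explicit coefficient. An instantaneous version shows that logarithmic growth of the wall dissipation with the Reynolds number is incompatible with logarithmic structure functions of bounded flatness. Finally, if the increments, the pressure gradient and the dissipation away from the wall obey Reynolds independent bounds, so do the wall dissipation and the near wall variance.

---

Since Kolmogorov's work of 1962 [11], the anomalous statistics of velocity increments have been traced to the dissipation $\epsilon_r$ averaged over a region of size $r$. The refined Kolmogorov similarity hypothesis (RKSH) sets $\delta V^3\sim r\epsilon_r$. Benzi *et al.* [1] found that it fails at 31 wall units from the wall of a simulated channel. They argued that strong shear gives instead $\epsilon_r\sim A\,\delta V^2$, with a non-random coefficient $A$ that they left undetermined, and hence

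$$\langle\delta V^p\rangle\propto\frac{\langle\epsilon_r^{p/2}\rangle}{\langle\epsilon\rangle^{p/2}}\,\langle\delta V^2\rangle^{p/2}.\tag{1}$$

Later data supported (1) above the shear scale [3], while a different description of the crossover was proposed in [15]. To our knowledge (1) has not been derived. The rigorous intermittency bounds of [7, 8] concern the interior of the fluid. At the wall, multifractal models of the averaged stress are available [18], and the stress has been identified with a momentum flux, as a distribution, in the inviscid limit [13].

A related question is how near wall statistics depend on the friction Reynolds number $Re$. Attached eddies [16] give structure functions that are logarithmic in $r$ [9], and the wall dissipation is often fitted by $\ln Re$ [14]. Others find that it saturates [4, 12]. The recent argument of Chen and Sreenivasan [5] obtains saturation from a similarity ansatz for the Kármán–Howarth equation. It takes the Reynolds independent part of the structure function to have a finite limit at large $r$, which is what the attached eddy model denies.

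In this letter we treat both questions without a closure. We prove an exact counterpart of (1), then an instantaneous version, and finally that Reynolds independent structure functions must saturate near the wall.

Consider a smooth Navier–Stokes flow of unit density in a layer $0\le y\le Y$ over a no-slip wall. Write $V=(u,v)$, with $u\in\mathbb R^2$ parallel to the wall. The operators $\nabla$ and $\Delta$ act on the wall-parallel position $x\in\mathbb R^2$. A constant wall-parallel force $G$ represents the mean pressure gradient, and $P$ is the remaining pressure. The wall stress is $\tau=\nu\partial_yu|_{y=0}$. The dissipation $\epsilon=\nu(|\nabla V|^2+|\partial_yV|^2)$ has wall value $\epsilon_w=|\tau|^2/\nu$.

The fields are statistically stationary and homogeneous in $x$, and $\|F\|_q=\langle|F|^q\rangle^{1/q}$. We assume that they and their derivatives have finite moments, uniformly in $y$; this serves only to justify the calculations. Nothing is assumed about the flow above the layer. In wall units, $\nu=|\langle\tau\rangle|=1$.

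Let $\mathbb E$ denote the average over two independent standard normal vectors $\xi,\xi'\in\mathbb R^2$. Local averages and increments, at equal height and time, are

$$F_r(x)=\mathbb E\,F(x+r\xi),\qquad \delta F=F(x+r\xi)-F(x+r\xi').$$

They obey the familiar identity $(FF')_r-F_rF'_r=\frac12\mathbb E[\delta F\,\delta F']$. We define the local mixed increment and the $p$-th root of the structure function by

$$Q_r=-\tfrac12\mathbb E[\delta u\,\delta v],\qquad D_p(r,y)=\langle\mathbb E|\delta V|^p\rangle^{1/p}.\tag{2}$$

Jensen's inequality gives

$$\|Q_r\|_q\le\tfrac14D_{2q}^2,\qquad \|V-V_r\|_p\le2D_p.\tag{3}$$

The second bound uses that the density of $\xi$ is at most twice that of $\xi-\xi'$. Gaussian integration by parts gives

$$\nabla F_r=r^{-1}\mathbb E[\xi F(x+r\xi)],\qquad \Delta F_r=r^{-2}\mathbb E[(|\xi|^2-2)F(x+r\xi)].\tag{4}$$

Here $F(x+r\xi)$ may be replaced by $\delta F$. Also $\mathbb E|\xi|<1.3$ and $\mathbb E\big||\xi|^2-2\big|<1.5$.

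Fix $q\ge1$. Let $M\ge\nu/r$ be any velocity such that $\|V\|_{3q}\le M$ and $2\|P\|_{3q/2}+|G|r\le M^2$ throughout the layer, and put

$$\eta=\frac{\nu M}{Y}+\frac{4YM^2}{r}.\tag{5}$$

Braces $\{\cdot\}$ denote the average over the layer and over a time $r/M$. Fix a smooth nonincreasing cutoff $\phi$, equal to 1 on $[0,\frac12]$, positive on $[0,1)$ and zero beyond. Written without an argument, $\phi$ means $\phi(y/Y)$. The local dissipation of the layer is $\tilde\epsilon_r=\{\phi\,\epsilon_r\}$.

Let $U$ be the mean velocity at $y=Y$. Choose $\sigma$ and $d$ so that, for $Y/2\le y\le Y$,

$$\|V-U\|_{3q}\le\sigma,\qquad D_{3q}\le d,\qquad \langle\mathbb E|\delta P|^{3q/2}\rangle^{2/(3q)}\le d^2.$$

The counterpart of (1) reads as follows.

**(I)** *For every $q\ge1$, every $r$ and every Reynolds number, with an absolute constant $C$,*

$$\big\|\{\tau_r\}-\{Q_r\}\big\|_q\le\eta,\tag{6}$$

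$$\big\|Y\tilde\epsilon_r-U\cdot\{Q_r\}\big\|_q\le C\,(M\eta+\sigma d^2).\tag{7}$$

To prove (6), we take the local average of the wall-parallel momentum equation:

$$\partial_tu_r-\nu\partial_y^2u_r=\partial_yJ-f,\tag{8}$$

$$J=Q_r-u_rv_r,\qquad f=\nabla\cdot(u\otimes u)_r+\nabla P_r-G-\nu\Delta u_r.$$

Incompressibility and the wall give $v_r=-\int_0^y\nabla\cdot u_r\,dy'$. Thus, by (4),

$$\|v_r\|_{3q}\le 2yM/r,\qquad \|f\|_q\le4M^2/r.\tag{9}$$

Integrating (8) from the wall,

$$\tau_r=\nu\partial_yu_r+Q_r-u_rv_r-\int_0^y(f+\partial_tu_r)\,dy'.$$

Now apply $\{\cdot\}$. The viscous term has norm at most $\nu M/Y$. The terms in $u_rv_r$, $f$ and $\partial_tu_r$ contribute at most 1, 2 and 1 times $YM^2/r$. This proves (6).

For (7), the energy $k=\frac12|V-U|^2$ obeys

$$\epsilon=-\partial_tk-\nabla\cdot[uk+(u-U)P]-\partial_y[v(k+P)]+\nu(\Delta+\partial_y^2)k+G\cdot(u-U),$$

and $\nu\partial_yk=-U\cdot\tau$ at the wall. Averaging with the weight $\phi$ and integrating by parts in $y$ gives

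$$Y\tilde\epsilon_r=U\cdot\{\tau_r\}+Y\big\{\partial_y\phi\,\big(v(k+P)\big)_r\big\}+\mathcal R.\tag{10}$$

The remainder $\mathcal R$ contains the time derivative, the wall-parallel derivatives and the force, each of norm at most $CYM^3/r$ by (4). It also contains the term in $\nu k_r\partial_y^2\phi$, of norm at most $C\nu M^2/Y$. Hence $\|\mathcal R\|_q\le CM\eta$.

In the middle term of (10), $\partial_y\phi$ is supported in $[Y/2,Y]$, and

$$\big(v(k+P)\big)_r=v_r(k+P)_r+\tfrac12\mathbb E[\delta v\,(\delta k+\delta P)].$$

The first product has norm at most $CM\eta$ by (9). The increment $|\delta k|$ is at most $|\delta V|$ times the mean of $|V-U|$ at the two points. Since $D_{3q}\le2\sigma$, Hölder's inequality bounds the second term by $C\sigma d^2$. Using (6) and $|U|\le M$ in (10) completes the proof.

The means of (6) and (7) are the classical stress and energy balances. Statement (I) extends them to the fluctuations: every moment of the local stress or dissipation is determined, from above and below, by the mixed increment, up to the stated error. The coefficient left open in [1] is $A=|U|/Y$.

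The errors are small at large $Re$ if the moments have their customary logarithmic sizes. In wall units, the best choice of $Y$ gives $\eta=4(M^3/r)^{1/2}$, so (6) is accurate for $r\gg M^3$. For (7), take $Y=Re^\beta$ with $0<\beta<1$, and $r=Y\ln^bRe$ with $b\ge3$. Suppose that $M$ and $\sigma^2$ are $O(\ln Re)$, that $d^2=O(\ln(r/Y))$, and that $U\cdot\langle\tau\rangle\ge c\ln Y$. Then the ratio $\theta$ of the error in (7) to $Y\langle\tilde\epsilon_r\rangle$ is $O(\ln\ln Re/\sqrt{\ln Re})$.

To recover (1), let $S_p$ be the layer average of the structure function $D_p^p$ and set $q=p/2$. Whenever $\theta<1$, equations (3) and (7) and the inequality $\langle\tilde\epsilon_r\rangle\le\|\tilde\epsilon_r\|_q$ give

$$S_p\ \ge\ \left[\frac{4(1-\theta)}{A}\right]^{p/2}\langle\tilde\epsilon_r^{\,p/2}\rangle,\qquad p\ge2.\tag{11}$$

The opposite inequality cannot hold with a universal constant. Take the streamwise flow $s[y+Y\sin(z/Y+\varphi)\sinh(y/Y)]$, with $z$ spanwise and $\varphi$ a uniform random phase. It is an exact steady solution. For $r\ge Y$ it has $\delta V^2\sim s^2Y^2$ and $\tilde\epsilon_r/A\sim\nu s$, whose ratio is arbitrarily large. Such streaks carry no turbulent momentum flux, which is why the exact law involves $\delta u\,\delta v$.

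Statement (I) also limits a second suggestion of [1], that the anomalous exponents of the dissipation keep their bulk values near the wall. For $\nu/M\le Y\le r$ we may take $\sigma=d=2M$, and (7) gives $\|Y\tilde\epsilon_r\|_q\le CM^3$. Suppose that, in wall units, $M$ is at most a power of $\ln Re$ and $Y\langle\tilde\epsilon_r\rangle$ is bounded below. Then $\langle\tilde\epsilon_r^{\,q}\rangle/\langle\tilde\epsilon_r\rangle^q$ is at most a power of $\ln Re$. This excludes an anomalous power law over any range of separations $r\ge Y$ whose extent grows as a power of $Re$.

The time average can be removed, which gives access to the instantaneous wall dissipation.

**(II)** *For every $q\ge1$, with an absolute constant $C$,*

$$\|\tau_r\|_q\le C\int_0^YD_{2q}(r,y)^2\,\frac{dy}{y}+C\eta.\tag{12}$$

As in the work of Vasseur and Yang [17], we treat the averaged equation as a heat equation in $y$. The wall flux of the Dirichlet heat kernel is

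$$\Pi(y,s)=y\,(4\pi\nu s^3)^{-1/2}e^{-y^2/4\nu s}.$$

It satisfies $\int_0^\infty\Pi\,ds=1$ and, by scaling, $\int_0^\infty|\partial_y\Pi|\,ds=C/y$.

Let $\psi(y,t)$ be smooth, equal to 1 near $(0,T)$, and zero both for $y\ge Y$ and before some initial time. Duhamel's formula for $\psi u_r$, with $\Pi=\Pi(y,T-t)$, gives

$$\tau_r(T)=\iint_{t<T}\Big[-\partial_y(\psi\Pi)\,J-\psi\Pi f+(\psi_t\Pi+2\nu\psi_y\Pi_y+\nu\psi_{yy}\Pi)\,u_r\Big]dy\,dt.\tag{13}$$

Take $\psi=\phi$, switched on at a time that we send to $-\infty$. The term in $\psi_t$ then disappears, since $\Pi\to0$ uniformly on the layer. By (3) and (9), $\|J\|_q\le\frac14D_{2q}^2+2yM^2/r$, and $J$ enters with weight at most $C/y$. The remaining terms contribute at most $4YM^2/r$ and $C\nu M/Y$. Minkowski's inequality gives (12).

We now turn to the flatness, using wall units from here on. Take $M\ge2$, $Y=M$ and $r=M^3$, so that $\eta=5$. Assume only the second order bound $D_2^2\le K\min(y,1)^2\ln r$ at this separation, as the logarithmic law suggests. Define

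$$F_p=\sup_{0<y\le M}D_p^p/D_2^p.$$

By (3), $\|\tau-\tau_r\|_q\le2\liminf_{y\to0}D_{2q}/y$. Adding this to (12) with $p=2q$ gives $\|\tau\|_{p/2}\le C_KF_p^{2/p}\ln^2M$. Therefore

$$F_p\ \ge\ \frac{\langle\epsilon_w^{p/4}\rangle}{(C_K\ln M)^p},\qquad p\ge2.\tag{14}$$

Suppose that $M$ is at most a power of $\ln Re$ and that $\langle\epsilon_w\rangle\ge c\ln Re$. Then the flatness $F_4$ must grow at least as $\ln Re/(\ln\ln Re)^4$, at a separation of only a power of $\ln Re$ wall units. Large eddies therefore cannot produce logarithmic growth of the stress variance by mere superposition on a universal small scale field. Some modulation of that field, as postulated in [2, 6], is required by the equations.

The double logarithms and the velocity $M$ can be eliminated if we use the dissipation away from the wall.

**(III)** *Let $q\ge2$, $0\le\alpha<1$ and $p\ge12$, with $(1-\alpha)p>2q$. Suppose that*

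$$D_p(r,y)\le K\,y\,r^\alpha,\qquad \|\nabla P-G\|_{p/2}\le K\qquad(r\ge1,\ 0<y\le Y).\tag{15}$$

*Then*

$$\langle\epsilon_w^{q/2}\rangle^{1/q}+\sup_{y\le Y/2}\langle|u|^2\rangle^{1/2}\le C\left(1+\Big\|\int_{Y/2}^Y\epsilon\,dy\Big\|_{q/2}^{1/2}\right),\tag{16}$$

*where $C$ depends only on $K,Y,\alpha,p,q$.*

Hypothesis (15) allows the increments to grow as a power of $r$, far faster than a logarithm, and (16) shows that they nevertheless stay bounded. The dissipation term is needed, as laminar Couette flow shows.

The difficulty in the proof is that the large scale velocity, which is not yet known to be bounded, appears in the advection terms of (8). We make its coefficient small by choosing $r$ separately in each realization. This device is borrowed from the minimal radius of stochastic homogenization [10].

Fix $x$ and a height $y_0\le Y/2$. Put $w=u_r$ and $a=|\nabla u_r|$. In (8), split $f=Bw+g$, where

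$$Bw=(w\cdot\nabla)u_r+(\nabla\cdot u_r)w,\qquad g=\tfrac12\nabla\cdot\mathbb E[\delta u\otimes\delta u]+\nabla P_r-G-\Delta u_r.$$

Then $|Bw|\le3a|w|$ and $|v_r|\le2\int_0^ya\,dy'$. Differentiating the first term of $g$ inserts the factor $(\xi+\xi')/r$ under $\mathbb E$. Hence (3), (4) and (15) give, for $r\ge1$,

$$\|a\|_p\le Cr^{\alpha-1},\qquad \|g\|_{p/2}+\|Q_r/y\|_{p/2}+\|u-u_r\|_p+\|\tau-\tau_r\|_p\le Cr^{2\alpha}.\tag{17}$$

We first derive an energy inequality in a single realization. Let $|\cdot|_s$ be the norm of $L^s(0,Y)$. Let $m$ be the mean of $w$ over $I=(Y/2,Y)$, and set

$$H=|\phi w|_2^2,\qquad N=\|w-m\|_{L^2(I)},\qquad W=|\phi w_y|_2+N.$$

Since $w(0)=0$, Poincaré's inequality bounds $w$ in $L^2(0,3Y/4)$ by $C|\phi w_y|_2$. It follows that $|m|\le CW$, and so

$$|w|_2+|(\phi w)_y|_2\le CW,\qquad |\phi w|_\infty^2\le CH^{1/2}W.\tag{18}$$

Multiplying (8) by $\phi^2w$ and integrating in $y$ gives

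$$\tfrac12\dot H+|\phi w_y|_2^2=\tfrac12\int(\phi^2)_{yy}|w|^2-\int(Q_r-v_rw)\cdot(\phi^2w)_y-\int\phi^2w\cdot(Bw+g).$$

The function $(\phi^2)_{yy}$ is supported in $I$ and has zero integral. We may thus replace $|w|^2$ by $(w-m)\cdot(w+m)$ in the first term, which is then at most $CNW$. By (18), the terms in $Q_r$ and $g$ are at most $C(|Q_r|_2+|g|_2)W$. Those in $v_r$ and $B$ are at most $C|a|_1H^{1/2}W$.

Set $R=N+|Q_r|_2+|g|_2$. Young's inequality and $H\le CW^2$ yield

$$\dot H+\lambda H+\tfrac14W^2\le C_0\,(|a|_1^2H+R^2),\tag{19}$$

with $\lambda>0$ and $C_0$ depending only on $Y$.

Fix $T$ by $e^{1-\lambda T}=\frac14$ and let $\Omega=(0,Y)\times(0,T)$. Call the scale $r$ *good* if $\|a\|_{L^{12}(\Omega)}\le c$. Here $c\le1$ is a constant so small that this implies $C_0\int_0^T|a|_1^2dt\le1$. For a good scale, Gronwall's lemma gives

$$H(T)\le\tfrac14H(0)+C\int_0^TR^2dt,\qquad \sup_tH+\int_0^TW^2dt\le C\Lambda^2,\tag{20}$$

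where $\Lambda^2=H(0)+\int_0^TR^2dt$. By (18), $|\phi w|_6^6\le CH^2W^2$ and $|w(y_0,t)|\le CW$. Thus $\phi w$ in $L^6(\Omega)$, and $w(y_0,\cdot)$ in $L^2(0,T)$, have norms at most $C\Lambda$.

To reach the wall stress, use (13) with $\psi=\phi(2y/Y)\,\phi(1-t/T)$. The coefficient of $u_r$ there is bounded. The kernels $\psi\Pi$ and $y\,\partial_y(\psi\Pi)$ are bounded by $C/(y^2+T-t)$, so they lie in $L^{4/3}(\Omega)$. Hardy's inequality gives $\|v_r/y\|_{L^{12}(\Omega)}\le C$. Since $\frac1{12}+\frac16=\frac14$, both $v_rw/y$ and $Bw$ have $L^4$ norm at most $C\Lambda$ on the support of $\psi$. Therefore

$$|\tau_r(T)|\le C\big(\Lambda+\|Q_r/y\|_{L^4(\Omega)}+\|g\|_{L^4(\Omega)}\big).\tag{21}$$

We next return to the unaveraged field. Put $X(t)=|\phi u|_2$ and $n^2=\int_0^T\!\int_I\epsilon\,dy\,dt$. The Poincaré–Wirtinger inequality gives $N\le C(\int_I\epsilon\,dy)^{1/2}+|u-u_r|_2$. Collect all the errors in

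$$Z_r=\sum_{t=0,T}|u-u_r|_2(t)+|\tau-\tau_r|(T)+\|(u-u_r)(y_0,\cdot)\|_{L^2(0,T)}+\Big\||u-u_r|+\frac{|Q_r|}{y}+|g|\Big\|_{L^4(\Omega)}.$$

Since $p/2\ge4$, (17) and Minkowski's inequality give $\|Z_r\|_{p/2}\le Cr^{2\alpha}$. For every good scale, (20) and (21) imply

$$X(T)\le\tfrac12X(0)+C(n+Z_r),\tag{22}$$

$$|\tau(T)|+\|u(y_0,\cdot)\|_{L^2(0,T)}\le C\big(X(0)+n+Z_r\big).\tag{23}$$

In these inequalities only $Z_r$ depends on $r$.

By (17) and Chebyshev's inequality, $r$ fails to be good with probability at most $Cr^{-(1-\alpha)p}$. Almost surely, then, there is a smallest good scale $r_*$ among $1,2,4,\dots$, and $\mathrm{Prob}(r_*=r)\le Cr^{-(1-\alpha)p}$. Hölder's inequality gives

$$\|Z_{r_*}\|_q\le\sum_{r=2^j}\|Z_r\|_{p/2}\,\mathrm{Prob}(r_*=r)^{1/q-2/p}\le C\sum_{r=2^j}r^{\,2-(1-\alpha)p/q}\le C.$$

Insert $r_*$ in (22). By stationarity, $X(T)$ and $X(0)$ have the same finite $q$-norm, so $\|X\|_q\le C(1+\|n\|_q)$. Also $\|n\|_q^2\le T\|\int_I\epsilon\,dy\|_{q/2}$. Taking norms in (23), and using stationarity once more for $u(y_0)$, proves (16).

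For $q=2$, take $I$ to be a fixed slab of the logarithmic region, where the classical law is $\langle\epsilon\rangle\simeq1/(\kappa y)$. If this law and (15) hold uniformly in $Re$, then the wall dissipation and the inner peak of the variance are bounded uniformly in $Re$. The second order structure function of $u$ at fixed $y$ is then bounded uniformly in $r$ as well. Under these hypotheses, the large $r$ boundedness taken for granted in [5] is a consequence of the equations.

These results have definite limits. Statements (I) and (II) hold at every Reynolds number, but their error bounds become small only far beyond the one simulated in [1]. They involve the velocity vector and both wall-parallel directions, rather than a single longitudinal increment. Statement (III) gives no rate of saturation, and we have not proved that real flows satisfy (15) uniformly in $Re$.

In conclusion, the similarity law of order two follows from the Navier–Stokes equations once $\delta V^2$ is replaced by the mixed increment that carries momentum to the wall, and its coefficient is the mean shear $|U|/Y$ of the layer. The same balance ties near wall intermittency to the wall dissipation. Either that dissipation stays bounded in wall units, or wall scaling fails for the increments, the pressure gradient or the dissipation in the logarithmic region.

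**References**

[1] R. Benzi, G. Amati, C. M. Casciola, F. Toschi and R. Piva, *Intermittency and scaling laws for wall bounded turbulence*, Phys. Fluids **11**, 1284 (1999).

[2] P. Bradshaw, *'Inactive' motion and pressure fluctuations in turbulent boundary layers*, J. Fluid Mech. **30**, 241 (1967).

[3] C. M. Casciola, R. Benzi, P. Gualtieri, B. Jacob and R. Piva, *Double scaling and intermittency in shear dominated flows*, arXiv:nlin/0104042.

[4] X. Chen and K. R. Sreenivasan, *Reynolds number scaling of the peak turbulence intensity in wall flows*, J. Fluid Mech. **908**, R3 (2021).

[5] X. Chen and K. R. Sreenivasan, *The 1/4-power law for bounded variation of wall turbulence from the Kármán–Howarth equation*, arXiv:2611.20578.

[6] S. I. Chernyshenko, I. Marusic and R. Mathis, *Quasi-steady description of modulation effects in wall turbulence*, arXiv:1203.3714.

[7] L. De Rosa, T. D. Drivas, M. Inversi and P. Isett, *Intermittency and dissipation regularity in turbulence*, arXiv:2502.10032.

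[8] L. De Rosa and P. Isett, *Intermittency and lower dimensional dissipation in incompressible fluids*, arXiv:2212.08176.

[9] C. M. de Silva, I. Marusic, J. D. Woodcock and C. Meneveau, *Scaling of second- and higher-order structure functions in turbulent boundary layers*, J. Fluid Mech. **769**, 654 (2015).

[10] A. Gloria, S. Neukamm and F. Otto, *A regularity theory for random elliptic operators*, Milan J. Math. **88**, 99 (2020).

[11] A. N. Kolmogorov, *A refinement of previous hypotheses concerning the local structure of turbulence in a viscous incompressible fluid at high Reynolds number*, J. Fluid Mech. **13**, 82 (1962).

[12] S. Pirozzoli, *On the streamwise velocity variance in the near-wall region of turbulent flows*, arXiv:2407.14104.

[13] H. Quan and G. L. Eyink, *Inertial momentum dissipation for viscosity solutions of Euler equations: external flow around a smooth body*, arXiv:2206.05325.

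[14] A. J. Smits, M. Hultmark, M. Lee, S. Pirozzoli and X. Wu, *Reynolds stress scaling in the near-wall region of wall-bounded flows*, arXiv:2106.05053.

[15] F. Toschi, E. Lévêque and G. Ruiz-Chavarria, *Shear effects in non-homogeneous turbulence*, arXiv:nlin/0006035.

[16] A. A. Townsend, *The Structure of Turbulent Shear Flow*, 2nd ed., Cambridge University Press (1976).

[17] A. Vasseur and J. Yang, *Boundary vorticity estimates for Navier–Stokes and application to the inviscid limit*, SIAM J. Math. Anal. **55**, 3081 (2023).

[18] X. I. A. Yang and A. Lozano-Durán, *A multifractal model for the momentum transfer process in wall-bounded flows*, J. Fluid Mech. **824**, R2 (2017).
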